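\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\bir}{\stackrel{\sim}{\dashrightarrow}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oG}{\overline{\Gamma}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Graphs of similitudes]{Graphs of similitudes, multiplicative forms, and equivariant quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

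\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Hassett and Tschinkel that the quadric of an equivariantly multiplicative form maps equivariantly to its variety of maximal isotropic subspaces. We also shorten their reduction of stable birationality of quadrics to $2$-Sylow subgroups. Neither argument needs a generically free action.
\end{abstract}

\maketitle

\section{Introduction}

Pfister's multiplicative quadratic forms \cite{Pfister} become hyperbolic over their own function fields. Much of the birational theory of quadrics over non-closed fields rests on this fact and on Springer's theorem about extensions of odd degree \cite{Springer52}; see \cite{EKM} for a systematic account. For quadrics with actions of a finite group $G$, related questions are treated in \cite[\S 10]{DR} and \cite{HTlow}.

Hassett and Tschinkel \cite{HT} have obtained equivariant counterparts of both results. They prove, for generically free actions:
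\begin{itemize}
\item[(A)] If a form $q$ of rank $2m$ is equivariantly multiplicative, there is a $G$-equivariant rational map
$$X=\{q=0\}\dashrightarrow \OGr(m,q)$$
to the maximal isotropic Grassmannian \cite[Prop.~9.4]{HT}.
\item[(B)] Two smooth quadrics are stably birational for $G$ if and only if they are stably birational for a $2$-Sylow subgroup \cite[Prop.~6.20]{HT}.
\end{itemize}
No statement in \cite{HT} is labeled as the main theorem. We regard (A) as the principal one, since it is the result for which that paper develops its heaviest machinery. Its proof there uses the wonderful compactification \cite{DP} of $\PSO(V,q)$, its Picard group, the geometry of two boundary divisors, and a computation of multiplicities in the root system $\mathsf D_m$.

Here all of this is replaced by the rank--nullity theorem. Multiplicativity provides similitudes $\tau(x)$ of $V$ with multiplier $q(x)$. As $x$ approaches a general zero of $q$, the \emph{graph} of $\tau(x)$ tends to a $2m$-dimensional subspace of $V\oplus V$. Project this subspace to the second summand. The kernel and the image are both isotropic, so both have dimension $m$, and the image is the subspace we want. No choices are made, so the construction is equivariant.

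For (B) the gain is more modest. Springer's theorem remains the essential input, but we apply it directly to an extension of invariant fields. This bypasses the twisting criterion \cite[Prop.~2.1]{HT}. In both (A) and (B), the hypothesis of generic freeness disappears. We use no result of \cite{HT}.

Section~\ref{sect:equiv} fixes terminology, and Section~\ref{sect:quad} contains the algebra, with no group present. Statement (A) is proved in Section~\ref{sect:mult}, using only Proposition~\ref{prop:graph}. Statement (B) is proved in Section~\ref{sect:sylow}.

\section{Equivariant quadrics}
\label{sect:equiv}

We follow the conventions of \cite{HT}. The base field $k$ is algebraically closed of characteristic zero, and $G$ is a finite group. Varieties $X$ and $Y$ with $G$-actions are \emph{stably birational for $G$} if there is an equivariant birational map
$$X\times U_1\bir Y\times U_2$$
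for some linear representations $U_1$ and $U_2$.

Let $(V,q)$ be a non-degenerate quadratic form. A subspace is \emph{isotropic} if $q$ vanishes identically on it. Such a subspace lies in its own orthogonal complement, so its dimension is at most $\dim(V)/2$. Isotropic subspaces of dimension $m$ form a closed subvariety $\OGr(m,q)\subset\bP(\wedge^mV)$. The group $\GO(V,q)$ of \emph{similitudes} consists of the elements of $\GL(V)$ preserving $q$ up to a scalar, the \emph{multiplier}. A smooth \emph{$G$-quadric} is the hypersurface $\{q=0\}\subset\bP(V)$, with the action given by a homomorphism $G\ra\GO(V,q)$.

Let $B$ be an irreducible $G$-variety and $V$ a representation. We view elements of $V\otimes k(B)$ as rational maps $y:B\dashrightarrow V$, with the semilinear action
\begin{equation}\label{eqn:action}
(g\cdot y)(x)=g\,y(g^{-1}x).
\end{equation}
A $k(B)$-subspace of $V\otimes k(B)$ is the same thing as a rational map from $B$ to a Grassmannian of $V$. The subspace is $G$-stable exactly when the map is equivariant.

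\section{Quadratic forms over rings and fields}
\label{sect:quad}

All fields in this section have characteristic zero.

\subsection*{Specializing the graph of a similitude}

Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$, and residue field $\kappa$. Let $L$ be a free $R$-module of rank $n$, with a quadratic form $q:L\ra R$ whose reduction to $\oL=L/\pi L$ is non-degenerate.

\begin{prop}\label{prop:graph}
Suppose that $\tau\in\GL(L\otimes K)$ satisfies
$$q(\tau y)=\pi\, q(y),\quad y\in L\otimes K.$$
Then $n$ is even, and the image $W$ of $L\cap\tau L$ in $\oL$ is an isotropic subspace of dimension $n/2$.
\end{prop}

\begin{proof}
Consider the integral points of the graph,
$$\Gamma=\{(y,z)\in L\oplus L: z=\tau y\}.$$
This is the intersection of $L\oplus L$ with an $n$-dimensional $K$-subspace, hence a direct summand of rank $n$. Its image $\oG\subset\oL\oplus\oL$ therefore has dimension $n$ over $\kappa$. The second projection $\oG\ra\oL$ has image $W$. Write its kernel as $W'\oplus 0$, so that
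$$\dim(W)+\dim(W')=n.$$

Every $(y,z)\in\Gamma$ satisfies $q(z)=\pi q(y)$. Thus $\pi$ divides $q(z)$, and $W$ is isotropic. If $z\in\pi L$ then $\pi^2$ divides $q(z)$, so $\pi$ divides $q(y)$; thus $W'$ is isotropic as well. Neither dimension can exceed $n/2$, so both equal $n/2$.
\end{proof}

\subsection*{Extensions of odd degree}

The next result is needed only in Section~\ref{sect:sylow}. We include Springer's argument for completeness.

\begin{prop}[Springer \cite{Springer52}]\label{prop:springer}
A quadratic form $r$ over a field $F$ that has a non-trivial zero over an extension of odd degree has one over $F$.
\end{prop}

\begin{proof}
Suppose not, and choose an extension $F[t]/(p)$ of minimal odd degree $d$ over which $r$ has a non-trivial zero. Represent this zero by a vector $v$ of polynomials without common factor, whose largest degree is $\delta<d$. Then $r(v)=ph$ for some $h\in F[t]$. As $r$ does not vanish on the coefficient of $t^\delta$ in $v$, we have $\deg(ph)=2\delta$. Hence $h$ has odd degree at most $d-2$. Reducing $v$ modulo an irreducible factor of $h$ of odd degree gives a non-trivial zero, contrary to the choice of $d$.
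\end{proof}

\section{Multiplicative forms}
\label{sect:mult}

\subsection*{Maps to the isotropic Grassmannian}

\begin{defi}\cite[Def.~9.1]{HT}
A non-degenerate $G$-invariant form $(V,q)$ is \emph{equivariantly multiplicative} if some rational map $\tau:V\dashrightarrow\GO(V,q)$ satisfies
\begin{equation}\label{eqn:mult}
q(\tau(x)y)=q(x)q(y),\qquad \tau(gx)=g\,\tau(x)\,g^{-1},
\end{equation}
for general $x\in V$, all $y\in V$, and all $g\in G$.
\end{defi}

The following is statement (A), with no assumption on the action or on the parity of the rank.

\begin{prop}\label{prop:main}
Let $(V,q)$ be equivariantly multiplicative of rank $n\ge2$, with quadric $X\subset\bP(V)$. Then $n=2m$ is even, and there is a $G$-equivariant rational map
$$X\dashrightarrow\OGr(m,q).$$
\end{prop}

\begin{proof}
If $n=2$ then $X=\OGr(1,q)$. Assume $n\ge3$. Then $q$ is an irreducible polynomial, and so is a uniformizer of the local ring $R$ of $V$ at the generic point of the cone $C=\{q=0\}\subset V$. The fraction field of $R$ is $k(V)$ and its residue field is $k(C)$.

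Put $L=V\otimes R$, and regard $\tau$ as a linear automorphism of $V\otimes k(V)$. By the first identity in (\ref{eqn:mult}), Proposition~\ref{prop:graph} applies with $\pi=q(x)$. Thus $n=2m$, and the image $W$ of $L\cap\tau L$ in $V\otimes k(C)$ is isotropic of dimension $m$.

The action (\ref{eqn:action}) preserves $L$, since $C$ is invariant. It commutes with $\tau$, by the second identity in (\ref{eqn:mult}). Hence $L\cap\tau L$ and $W$ are $G$-stable, and $W$ is an equivariant rational map
$$\phi:C\dashrightarrow\OGr(m,q).$$

To pass from $C$ to $X$, take limits along the lines of the cone. In Pl\"ucker coordinates, write
$$\phi=[P_a+P_{a+1}+\cdots+P_b],\quad P_a\neq0,$$
where $P_j$ is a vector of homogeneous elements of degree $j$ in the graded ring $k[C]$. For $x\in C$ with $P_a(x)\neq0$, set
$$\psi(x):=\lim_{t\ra0}\phi(tx)=[P_a(x)].$$
This point lies in $\OGr(m,q)$, which is closed, and depends only on $[x]\in X$. Letting $t\ra 0$ in $\phi(tgx)=g\phi(tx)$ gives $\psi(gx)=g\psi(x)$ for general $x$. Thus $\psi$ is the required map.
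\end{proof}

\subsection*{An example}

One cannot simply clear the denominators of $\tau$ and take the image of the resulting matrix along $C$.

\begin{exam}
Let $G=\{\pm I\}$ act on $V=k^4$, and take
$$q=x_1x_4+x_2x_3,\qquad \tau=\operatorname{diag}(q^2,q,1,q^{-1}).$$
Then (\ref{eqn:mult}) holds, but the matrix $q\tau$ has rank one along $C$. On the other hand,
$$L\cap\tau L=q^2Re_1\oplus qRe_2\oplus Re_3\oplus Re_4,$$
so $W$ is the isotropic plane spanned by $e_3$ and $e_4$. Note also that $C\setminus0\ra X$ has no equivariant rational section here. Generic freeness is used in \cite{HT} to produce such a section; the limit $t\ra0$ makes it unnecessary.
\end{exam}

\subsection*{Notes on the literature}

Over fields, it is classical that a form admitting an irreducible polynomial $p$ as a multiplier becomes hyperbolic over the function field of $\{p=0\}$. This is one direction of Knebusch's norm theorem \cite{Knebusch}, and follows from Springer's residue homomorphisms \cite{Springer55}. In particular, the mere existence of an isotropic subspace of dimension $n/2$ in Proposition~\ref{prop:graph} is well known. What we need is a canonical one.

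Intersecting lattices is a standard step in the construction of residues. The closest equivariant treatment we know is that of Bayer-Fluckiger and Taelman \cite[\S\S 3--4]{BT}, for groups acting linearly over the valued field. They also obtain Lagrangians by projecting from a direct sum and counting dimensions. Limits of graphs are a familiar way to describe the boundary of a classical group, as in Neretin's theory of hinges \cite{Neretin}. Our contribution is the observation that a single such limit proves (A), with no need for Witt groups or for the structure of the boundary.

\section{Restriction to 2-Sylow subgroups}
\label{sect:sylow}

Throughout, $H\subset G$ is a subgroup of odd index. We use Hilbert's Theorem 90 in Speiser's form \cite[Lem.~2.3.8]{GS}: If $G$ acts faithfully on a field $K$, every finite-dimensional $K$-vector space with a semilinear $G$-action has a basis of invariant vectors.

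\subsection*{Products with a quadric}

\begin{prop}\label{prop:product}
Let $B$ be an irreducible variety with a faithful $G$-action, and $Y=\{r=0\}\subset\bP(V)$ a smooth $G$-quadric of dimension $e>0$. If there is an $H$-equivariant rational map $B\dashrightarrow Y$, then there is a $G$-equivariant birational map
$$B\times Y\bir B\times\bA^e,$$
with trivial action on $\bA^e$.
\end{prop}

\begin{proof}
Put $K=k(B)$ and $F=K^G$, and choose a $G$-invariant basis of $V\otimes K$. Each $g\in G$ multiplies all the coefficients of $r$ in this basis by one and the same factor. Dividing by a non-zero coefficient gives a form over $F$. It defines a smooth quadric $Y_0$ over $F$ with
$$k(B\times Y)=K\otimes_FF(Y_0),$$
where $G$ acts through the first factor.

The map $B\dashrightarrow Y$ is an $H$-fixed point of $Y_0(K)$, that is, a point of $Y_0(K^H)$. Since $[K^H:F]=[G:H]$ is odd, Proposition~\ref{prop:springer} gives a point of $Y_0(F)$. Projection from this point shows that $F(Y_0)=F(t_1,\ldots,t_e)$. Hence $k(B\times Y)=K(t_1,\ldots,t_e)$, with the $t_i$ invariant.
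\end{proof}

\subsection*{Stable birationality}

\begin{prop}\label{prop:sylow}
Smooth $G$-quadrics $X$ and $Y$, of positive dimensions $d$ and $e$, are stably birational for $G$ if and only if they are stably birational for $H$.
\end{prop}

\begin{proof}
One direction is restriction. For the other, suppose that
$$X\times U_1\bir Y\times U_2$$
is $H$-equivariant, where $U_1$ and $U_2$ are representations of $H$. For large $N$, the faithful $G$-representation $U=k[G]^N$ has $H$-linear surjections onto $U_1$ and $U_2$. Composing gives $H$-equivariant rational maps
$$X\times U\dashrightarrow Y,\qquad Y\times U\dashrightarrow X.$$
Proposition~\ref{prop:product}, for $B=X\times U$ and for $B=Y\times U$, yields $G$-equivariant birational maps
\[
X\times U\times\bA^e\bir X\times Y\times U\bir Y\times U\times\bA^d.\qedhere
\]
\end{proof}

Taking $H$ to be a $2$-Sylow subgroup gives (B). Quadrics of dimension zero need no argument, as a free action on two points forces $|G|\le2$.

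\begin{rema}
As in \cite[\S 5]{HT}, we have assumed that the action on $\bP(V)$ lifts to $V$. Both propositions hold without this assumption. In the setting of Proposition~\ref{prop:product}, lift each $g\in G$ to an element $\rho_g\in\OO(V,r)$. The semilinear operators $\rho_g\otimes g$ on $V\otimes K$ form an action up to a $2$-cocycle with values $\pm1$. Its class $c\in\rH^2(G,K^\times)$ satisfies $2c=0$. The map $B\dashrightarrow Y$ is a line in $V\otimes K$ stable under the operators coming from $H$, so $c$ restricts to zero on $H$. Corestriction gives $[G:H]\,c=0$, whence $c=0$. After rescaling by elements of $K^\times$, the operators define a semilinear action that induces the given action on $B\times\bP(V)$. The rest of the proof is unchanged.
\end{rema}

\subsection*{Notes on the literature}

The use of Springer's theorem to pass from a $2$-Sylow subgroup to $G$ comes from Duncan and Reichstein \cite[Th.~10.2]{DR}, who treat versality of a single quadric; see also \cite{HTlow} and, for a recent application, \cite{Scavia}. Comparing two quadrics through their product is classical over fields, and appears equivariantly in \cite[Props.~6.17 and 6.20]{HT}. The proof above keeps both ideas. It replaces twists by arbitrary torsors, multisections, and the return from twists to equivariant maps by the extension $K^H/K^G$.

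\end{document}
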